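# Following One Unit: Nonstationary Lost-Sales Inventory Control from Stochastic to Arbitrary Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lost-sales inventory control with a lead time, when only sales are observed and demand changes in unknown ways. Existing regret guarantees for this system need independent demand. Under $S$ distribution switches, the best known bound is of order $S^{1/3}T^{2/3}$ and requires knowledge of $S$. We prove that a three-valued signal computed from stockouts behaves as a subgradient of the total cost on every demand sequence. This yields one deterministic algorithm with regret $\tilde O(\sqrt{(1+P)T})$ against every replenishment plan of path length $P$, without a statistical model of demand. The bound depends on how long stock can remain unsold, and a lower bound matches its dependence on that quantity, the costs and the lead time. Under independent demand, the same algorithm attains the optimal rates $\tilde O(\sqrt{ST})$ and $\tilde O(V^{1/3}T^{2/3})$ for unknown switch and variation budgets. These improve to $\tilde O(S)$ and $\tilde O(V^{2/3}T^{1/3})$ when the cost is curved.

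## 1. Introduction

The lost-sales model with a lead time is a basic model of retail replenishment. Orders arrive $L$ periods after they are placed, unsold stock is carried over, and customers who find an empty shelf leave unrecorded. The optimal policy depends on the whole pipeline of orders. Most of the learning literature therefore uses base-stock policies as its benchmark. They are asymptotically optimal as the lost-sales penalty grows (Huh et al. 2009b).

Demand is rarely stationary. For the newsvendor, Chen et al. (2025) measure change by the number $S$ of distribution switches and by the total variation $V$. They obtain regret of order $\sqrt{ST}$ and $V^{1/3}T^{2/3}$ from censored data, and faster rates under curvature. They expect such results to extend to other operations problems.

A lead time removes the main simplification of the newsvendor. Each decision changes later costs and later observations, and a different stock level cannot in general be simulated from the recorded sales. Amiri et al. (2026) obtain $\sqrt{ST}$ regret with backlogging, and with lost sales when $L=0$. With lost sales and $L>0$ they obtain $S^{1/3}T^{2/3}$ for known $S$, and $\min\{ST^{2/3},S^{1/2}T^{3/4}\}$ for unknown $S$. They leave open whether these rates can be matched from below.

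We show that they cannot. The newsvendor rates hold for every lead time, and square-root regret does not even require demand to be random.

### 1.1. Our Contributions

**Contribution I: A subgradient inequality for arbitrary demand.** Imagine one extra unit of base stock. It waits on the shelf until a stockout, is sold, and spends $L$ periods in the pipeline before returning. Its cost is observable. We prove that this cost is a subgradient for the whole trajectory, up to an error proportional to the movement of the stock levels (Lemma 1). The proof uses no regeneration or mixing.

**Contribution II: One algorithm for all regimes.** Lemma 1 reduces inventory control to online linear optimization with a movement cost. We design a learner whose regret and movement together obey a second-order bound on every interval. Its only inputs are the horizon, the lead time, the two cost rates and a cap on the inventory position.

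**Contribution III: Optimal rates.** Table 1 lists the guarantees. To our knowledge, its first row is the first regret guarantee for this system under arbitrary demand. Its fourth row gives the first polylogarithmic guarantee, even for i.i.d. demand.

**Table 1.** Regret of Algorithm 1 for a fixed lead time, when dry spells (Section 2) are at most polylogarithmic in $T$.

| Demand | Best earlier bound, $L>0$ | Upper bound | Lower bound |
|---|---|---|---|
| Arbitrary, path length $P$ | none known | $\tilde O(\sqrt{(1+P)T})$ | $\tilde\Omega(\sqrt{(1+P)T})$ |
| Independent, unknown $S$ | $\tilde O(\min\{ST^{2/3},S^{1/2}T^{3/4}\})$ | $\tilde O(\sqrt{(S+1)T})$ | $\Omega(\sqrt{ST})$ |
| Independent, unknown $V$ | none known | $\tilde O(\sqrt T+V^{1/3}T^{2/3})$ | $\Omega(V^{1/3}T^{2/3})$ |
| Curved cost, unknown $S$ | as in row 2 | $\tilde O(S+1)$ | Chen et al. (2025), $L=0$ |
| Curved cost, unknown $V$ | none known | $\tilde O(1+V^{2/3}T^{1/3})$ | Chen et al. (2025), $L=0$ |

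### 1.2. Related Works

**Lost Sales with Lead Times.** Janakiraman and Roundy (2004) prove that cost is convex in a constant base-stock level. Our signal is the sample-path derivative that Huh et al. (2009a) use at a constant level to obtain $T^{2/3}$ regret under i.i.d. demand. Zhang et al. (2020) reach $\sqrt T$, with a constant exponential in $L$. Agrawal and Jia (2022) reach $\tilde O((L+1)U\sqrt T)$ plus a depletion term, where $U$ bounds the base-stock level. Their key tool is a bound on the bias of base-stock policies. Our Lemma 8 is an analogue for the derivative of the bias. Hihat and Fermanian (2024) differentiate along the realized trajectory and evaluate the method empirically. What is new here is that the derivative remains valid while the level moves and demand is arbitrary.

**Arbitrary Demand without Lead Times.** Lugosi et al. (2017) treat the censored newsvendor. Hihat et al. (2023), Ichikawa et al. (2026), and Pineci and Xu (2026) allow carryover. We borrow from Huh and Rusmevichientong (2009) and the last two papers the idea of keeping a target and charging excess stock to its movement. Our dry spell is the sell-out period of Ichikawa et al., who obtain square-root dynamic regret when $L=0$.

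**Online Learning.** Our learner combines the product update of Cesa-Bianchi et al. (2007), the learning-rate weighting of van Erven and Koolen (2016), and fixed share (Herbster and Warmuth 1998). Koolen et al. (2016) derive fast rates from second-order bounds. Daniely and Mansour (2019) and Zhang et al. (2022) prove interval regret bounds with movement costs. We need both properties at once and prove the combination directly.

### 1.3. Organization

Section 2 gives the model. Section 3 presents the algorithm and the results for arbitrary demand. Section 4 treats independent demand, and Section 5 concludes. Complete proofs are in the supplementary materials.

## 2. Problem Formulation

Fix a horizon $T\ge2$, a lead time $L\ge0$, cost rates $h,b>0$ and a cap $U>0$. Write
$$H=L+1,\qquad \kappa=b+hH,\qquad \rho=hb/\kappa .$$
The letters $c,c_1,c_2$ denote positive absolute constants, and $c$ may change between occurrences.

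The system starts empty, and quantities with index $t\le0$ are zero. In period $t$ the manager orders $q_t\ge0$ and receives $q_{t-L}$, after which $I_t$ units are on hand. Demand $d_t\ge0$ occurs, and sales are $y_t=\min\{I_t,d_t\}$. The total cost is
$$C_T=\sum_{t=1}^T\big[h(I_t-y_t)+b(d_t-y_t)\big].$$
The inventory position after ordering is $x_t=x_{t-1}-y_{t-1}+q_t$. A *plan* is a sequence of orders with $x_t\le U$ for all $t$. A policy is *admissible* if it generates a plan using only past sales and its own randomization. Period $t$ is a *stockout* if $y_t=I_t$. This event is observable without a lost-sales indicator.

Stock cannot be discarded, so it matters how long it can stay unsold. The *dry spell* $\tau$ is the largest number of consecutive periods in $[1,T]$ whose total demand is below $U$. Put $K=\kappa+h\tau$. The manager does not know $\tau$.

We consider two demand models.

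- **Arbitrary demand.** The benchmark is any plan, possibly chosen in hindsight, with positions $x'$ and cost $C'_T$. Its *path length* is $P(x')=\sum_{t=1}^T|x'_t-x'_{t-1}|$. A base-stock policy whose level changes at most $S$ times has $P(x')\le2(S+1)U$.

- **Independent demand.** Here $d_t\sim G_t$ independently, with finite means. Let $\|\cdot\|$ denote total variation distance. The budgets $S$ and $V\in(0,T]$ satisfy $\sum_{t\ge2}\mathbb I[G_t\ne G_{t-1}]\le S$ and $\sum_{t\ge2}\|G_t-G_{t-1}\|\le V$.

Let $f_G(x)$ be the long-run average cost of base-stock level $x$ under i.i.d. demand $G$. Write $f_t=f_{G_t}$, and let $x_t^*$ minimize $f_t$ on $[0,U]$. For independent demand we bound both
$$\mathcal R=\mathbb E\sum_{t=1}^T\big[f_t(x_t)-f_t(x_t^*)\big]\qquad\text{and}\qquad \mathcal R^{\rm cost}=\mathbb E\,C_T-\sum_{t=1}^Tf_t(x_t^*).$$
Every policy is a base-stock policy with levels $x_t$, so $\mathcal R$ is the regret used by Amiri et al. (2026). For $L=0$ it is the regret of Chen et al. (2025). For $S=0$, $\mathcal R^{\rm cost}$ is the regret of Agrawal and Jia (2022).

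## 3. Arbitrary Demand: Algorithm Design and Analysis

### 3.1. Algorithm Design

**Cost in terms of positions.** Let $z_t=x_{t-L}$ and $Y_t=y_1+\dots+y_t$. Then $I_t=z_t-(Y_{t-1}-Y_{t-H})$, so
$$Y_t=\min\{Y_{t-1}+d_t,\;Y_{t-H}+z_t\}.\tag{1}$$
Recursions of this kind are standard in min-plus system theory (Baccelli et al. 1992). For any real sequence $u$, define $Y_n(u)$ by (1) with $u$ in place of $z$, and set
$$\Gamma_n(u)=h\sum_{t\le n}u_t-\kappa Y_n(u).$$
Summing $I_t-y_t=z_t-(Y_t-Y_{t-H})$ gives $C_T=b\sum_td_t+\Gamma_T(z)+h\sum_{t=T-L}^T(Y_T-Y_t)$. Each difference in the last sum lies in $[0,U]$. Hence every plan satisfies
$$0\le C_T-b\sum_{t\le T}d_t-\Gamma_T(z)\le\kappa U.\tag{2}$$

**The signal.** Call a stockout *marked* if none of the preceding $L$ periods is marked. Define
$$g_t=\begin{cases}-b&\text{if $t$ is marked},\\ 0&\text{if one of the preceding $L$ periods is marked},\\ h&\text{otherwise.}\end{cases}$$
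Any $H$ consecutive periods contain at most one mark, so $|g_t|$ sums to at most $\kappa$ over them.

**Lemma 1 (Subgradient inequality).** *Fix any demand sequence, any plan and any $n\le T$. Let $u$ be any real sequence, and put $e_t=z_t-u_t$ and $e_0=0$. Then*
$$\Gamma_n(z)-\Gamma_n(u)\le\sum_{t\le n}g_te_t+3\kappa\sum_{t\le n}|e_t-e_{t-1}|.$$

An exact subgradient of $\Gamma_n$ is obtained by selecting stockouts greedily backward from period $n$, so it depends on the future. The marks select stockouts greedily forward. The two selections interlace, and summation by parts bounds the difference. See Section B.1.

**The learner.** The algorithm keeps weights on pairs of a level $v$ and a learning rate $\eta$. The term $\sigma_t$ below bounds the next move of the target, and it enters the update as a cost. If the position stays above the target for too long, the algorithm doubles its price of movement and restarts.

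> **Algorithm 1 (Marginal-Unit Tracking).** Set $K_1=\kappa$ and start an epoch.
>
> When an epoch starts in period $t$, set $\lambda=64K_t$. Let $p_t$ be uniform on the $N$ pairs $(v,\eta)$ with
> $$v\in\{0,U/T,\dots,U\},\qquad \eta\in\{2^{-k}/(8\lambda U):0\le k\le\lceil\log_2T\rceil\}.$$
> Write $\langle\cdot\rangle$ for the average under $p_t$. In each period $t$:
>
> 1. Set the target $w_t=\langle\eta v\rangle/\langle\eta\rangle$. Order up to $x_t=\max\{w_t,\,x_{t-1}-y_{t-1}\}$.
> 2. Observe sales and compute $g_t$ and $\sigma_t=|g_t|\,\langle\eta^2(w_t-v)^2\rangle/\langle\eta\rangle$.
> 3. For each pair, set
> $$r_t=g_t(w_t-v)+\lambda\sigma_t-\lambda\eta|g_t|(w_t-v)^2,$$
> $$p_{t+1}=(1-T^{-2})\,p_t\,(1+\eta r_t)+T^{-2}/N.$$
> 4. Let $\ell_t$ be the number of consecutive periods $i$, ending at $t$, in which $x_i>w_i$. If $h\ell_t>K_t$, set $K_{t+1}=2K_t$ and start a new epoch in period $t+1$. Otherwise set $K_{t+1}=K_t$.

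Each period takes $O(T\log T)$ arithmetic operations. Restarts do not affect the marks.

### 3.2. Regret Analysis: Upper Bound

For $m\ge1$, define the concave function
$$\mathcal B(m)=U\sqrt{K\rho\,mT\ln T}+KUm\ln T .$$

**Theorem 1.** *For every demand sequence and every plan with positions $x'$, Algorithm 1 satisfies*
$$C_T-C_T'\le c\,\mathcal B\big(1+P(x')/U\big).$$

Note that $K\rho=hb(1+h\tau/\kappa)$. Suppose $\tau=O(L+1)$, which means that the cap is comparable to demand over a lead time. Then the leading term against a fixed base-stock level is $U\sqrt{hbT\ln T}$. It has no factor of $L$ beyond the scale $U$, whereas the i.i.d. bound of Agrawal and Jia (2022) has the factor $L+1$. Their dependence on depletion time is additive, so their bound can be smaller when $\tau$ is very large.

The proof charges three errors to the movement of the target: the error in Lemma 1, the delay of $L$ periods, and stock that cannot be discarded. The learner pays for all three. See Sections B.2 and B.3.

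### 3.3. Regret Analysis: Lower Bound

**Theorem 2.** *Let $\bar\tau\ge3(\kappa/h)\ln T$ be an integer, and put $K=\kappa+h\bar\tau$. Let $m$ be an integer with $1\le m\le c_1\rho T/K$. For every admissible policy there are a demand sequence with $\tau\le\bar\tau$ and a plan with $P(x')\le2mU$ such that*
$$\mathbb E\,C_T-C_T'\ge c_2\,U\sqrt{K\rho\,mT/\ln T}.$$

In this range, Theorem 1 is optimal in $T$, the path length, $U$, $h$, $b$, $L$ and $\tau$ simultaneously, up to a factor $(\ln T)^{3/2}$. In particular, the dependence on dry spells is necessary. The hard instance is a two-state Markov chain on which no order has positive expected profit. See Section B.4.

## 4. Independent Demand: Analysis of the Same Algorithm

### 4.1. Regret Analysis: Upper Bound

Let $\bar K=\kappa+h\,\mathbb E\tau$, and let $\bar{\mathcal B}$ be $\mathcal B$ with $\bar K$ in place of $K$. If $\mathbb E\min\{d_t,U\}\ge\nu>0$ for all $t$, then $\mathbb E\tau\le c(U/\nu)\ln T$ (Section C.2).

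**Theorem 3.** *Algorithm 1 satisfies both of the following bounds.*

1. *Switch number:* $\max\{\mathcal R,\mathcal R^{\rm cost}\}\le c\,\bar{\mathcal B}(S+1)$.
2. *Total variation:* $\max\{\mathcal R,\mathcal R^{\rm cost}\}\le c\,\bar KU\big(\sqrt T+V^{1/3}T^{2/3}\big)\ln T$.

The link to long-run costs is the next lemma, which needs no mixing assumption. For an interval $J=[a,n]$ and $u\in[0,U]$, put
$$\mathcal V_J(u)=|z_a-u|+\sum_{t=a+1}^n|z_t-z_{t-1}|.$$

**Lemma 2.** *If $\sum_{t\in J}\|G_t-G\|\le1$, then every admissible policy satisfies*
$$\mathbb E\sum_{t\in J}\big[f_G(z_t)-f_G(u)\big]\le\mathbb E\sum_{t\in J}g_t(z_t-u)+6\kappa\,\mathbb E\,\mathcal V_J(u).$$

**Improved regret bounds.** The error in Lemma 2 shrinks as $z$ approaches $u$. This allows faster rates.

**Definition 1.** A distribution $G$ has *$\alpha$-quadratic growth* if $f_G(x)-f_G(x^*)\ge\alpha(x-x^*)^2$ on $[0,U]$, where $x^*$ minimizes $f_G$ on $[0,U]$.

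**Theorem 4.** *Suppose every $G_t$ has $\alpha$-quadratic growth for some unknown $\alpha>0$. Put $\Lambda=\bar K(U+\kappa/\alpha)\ln T$. Algorithm 1 satisfies both of the following bounds.*

1. *Switch number:* $\max\{\mathcal R,\mathcal R^{\rm cost}\}\le c\Lambda(S+1)$.
2. *Total variation:* $\mathcal R\le c\Lambda(1+V^{2/3}T^{1/3})$. *The same bound holds for $\mathcal R^{\rm cost}$ after adding $c\kappa U\sqrt{VT}$.*

The growth condition follows from a density condition like the minimal separation condition of Chen et al. (2025).

**Proposition 1.** *Suppose $G$ has a density that lies between positive constants $\phi_0$ and $\phi_1$ on $[0,\bar d]$ and vanishes elsewhere. Then $G$ has $\alpha$-quadratic growth, with $\alpha>0$ depending only on $\phi_0,\phi_1,\bar d,L,h,b,U$.*

The constant we obtain can be exponentially small in $L$. The proofs are in Sections C.1–C.3.

### 4.2. Regret Analysis: Lower Bound

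**Theorem 5.** *Fix $L,h,b,U$. There are $c',\nu>0$ such that, over instances with $\mathbb E\min\{d_t,U\}\ge\nu$ for all $t$, every admissible policy has:*

1. *worst-case $\mathcal R\ge c'\sqrt{ST}$ under switch budget $S\in[1,T]$;*
2. *worst-case $\mathcal R\ge c'V^{1/3}T^{2/3}$ under variation budget $V\in(0,T]$.*

Theorems 3 and 5 determine the minimax rate in $S$ and $T$ for the problem left open by Amiri et al. (2026), up to logarithmic factors. See Section C.4.

## 5. Conclusion

Censoring, carryover and a lead time together leave the regret rates of the newsvendor unchanged. Stockouts supply an approximate subgradient on every demand path, and the remaining difficulties reduce to a cost of movement.

Our benchmarks are base-stock policies and plans of limited path length, rather than the optimal state-dependent policy. We prove tightness in $L$ only for arbitrary demand, and we do not prove lower bounds for Theorem 4 when $L>0$. We report no experiments. Extending Lemma 1 to multi-echelon or perishable systems is a natural next step.

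---

# Supplementary Materials

## A. Technical Lemmas

A *packing* is a set of periods, possibly empty, any two of which differ by at least $H$. Let $W_t=d_{t-L}+\dots+d_t$.

**Lemma 3 (Packing formula).** *For every real sequence $u$,*
$$Y_n(u)=\sum_{t\le n}d_t+\min_{\text{packings }A\subseteq[1,n]}\ \sum_{t\in A}(u_t-W_t).$$
*For $u=z$, the minimum is attained by the following set $A^*$: take the last stockout up to $n$, then the last stockout at least $H$ periods earlier, and so on.*

*Proof.* By (1), $\tilde Y_t=Y_t(u)-\sum_{i\le t}d_i$ satisfies $\tilde Y_t=\min\{\tilde Y_{t-1},\tilde Y_{t-H}+u_t-W_t\}$. The minimum over packings in $[1,t]$ satisfies the same recursion, by splitting on whether $t\in A$. For $u=z$, the second term attains the minimum at stockouts, and the first attains it otherwise. ∎

**Lemma 4 (Exchange).** *Fix an interval $J$. For weights $\gamma_1,\dots,\gamma_n\in\mathbb R\cup\{\infty\}$, let*
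$$\Phi_\gamma(x)=\min_{\text{packings }A\subseteq[1,n]}\Big\{\sum_{t\in A}\gamma_t+x|A\cap J|\Big\}.$$
*If $\gamma$ and $\gamma'$ agree outside a set $\mathcal I$ of at most $H$ consecutive periods, then $\Phi_\gamma-\Phi_{\gamma'}$ is 1-Lipschitz.*

*Proof.* Let $A$ be optimal for $(\gamma,x)$, and let $A'$ be optimal for $(\gamma',x')$. In the disjoint union of $A$ and $A'$, join two elements if they differ by at most $L$. All elements in $\mathcal I$ lie in one connected component $\mathcal C$. If there are none, take $\mathcal C=\emptyset$.

Listed in increasing order, the elements of $\mathcal C$ alternate between $A$ and $A'$. Hence $|A\cap\mathcal C\cap J|$ and $|A'\cap\mathcal C\cap J|$ differ by at most one.

The sets $(A\cap\mathcal C)\cup(A'\setminus\mathcal C)$ and $(A'\cap\mathcal C)\cup(A\setminus\mathcal C)$ are packings. Use the first for $(\gamma,x')$ and the second for $(\gamma',x)$. Since $\gamma=\gamma'$ at the elements outside $\mathcal C$,
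$$\Phi_\gamma(x')+\Phi_{\gamma'}(x)\le\Phi_\gamma(x)+\Phi_{\gamma'}(x')+|x-x'|.$$
Interchanging $x$ and $x'$ completes the proof. ∎

**Lemma 5 (Learner).** *Let $J$ be an interval inside one epoch of Algorithm 1. For all $u\in[0,U]$ and $0<\theta\le1/(2U)$,*
$$\sum_{t\in J}\Big[g_t(w_t-u)+\frac\lambda2|w_{t+1}-w_t|\Big]\le\theta\sum_{t\in J}|g_t|(w_t-u)^2+\frac{c\lambda\ln T}\theta .$$

*Proof.* We have $|g_t|\le\lambda$ and $\lambda\eta U\le1/8$. It follows that
$$\lambda\sigma_t\le\tfrac18|g_t|U,\qquad |r_t|\le\tfrac98|g_t||w_t-v|+\lambda\sigma_t,\qquad \eta|r_t|\le\tfrac5{32}.\tag{3}$$
The definitions of $w_t$ and $\sigma_t$ give $\langle\eta r_t\rangle=0$. So $p_t(1+\eta r_t)$ is a probability vector. Let $w^+$ be the target computed from it.

*Movement.* By (3),
$$|w^+-w_t|=\frac{|\langle\eta^2r_t(v-w_t)\rangle|}{\langle\eta(1+\eta r_t)\rangle}\le\frac{\frac98\sigma_t\langle\eta\rangle+\lambda\sigma_tU\langle\eta^2\rangle}{\frac{27}{32}\langle\eta\rangle}\le\frac32\sigma_t .$$
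Any two learning rates have ratio at most $2T$. Mixing in uniform mass $T^{-2}$ therefore moves the target by at most $2U/T$. Hence
$$|w_{t+1}-w_t|\le\tfrac32\sigma_t+2U/T,\tag{4}$$
except possibly at the last step of the epoch, where the move is at most $U$.

*Regret.* Fix a pair $(v,\eta)$. Its weight always lies in $[1/(NT^2),1]$, and $(1-T^{-2})^T\ge1/2$. So $\sum_{t\in J}\ln(1+\eta r_t)\le\ln(2NT^2)\le c\ln T$. By (3), $\eta\lambda\sigma_t\le1/64$, and
$$\eta r_t^2\le3\lambda\eta|g_t|(w_t-v)^2+\lambda\sigma_t/32.$$
Using $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, we obtain
$$\sum_{t\in J}\Big[g_t(w_t-v)+\frac{31}{32}\lambda\sigma_t\Big]\le4\lambda\eta\sum_{t\in J}|g_t|(w_t-v)^2+\frac{c\ln T}\eta.$$

Suppose $\theta\ge1/(2UT)$. Choose $\eta$ with $\theta/2<4\lambda\eta\le\theta$, and $v$ with $|v-u|\le U/T$. Applying (4) and replacing $v$ by $u$ add at most $c\lambda U\le c\lambda/\theta$. This proves the claim. If $\theta<1/(2UT)$, the left side of the claim is at most $\frac32\lambda UT\le\lambda/\theta$. ∎

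## B. Proofs Omitted in Section 3

### B.1. Proof of Lemma 1

Let $\mathcal M$ be the set of marks in $[1,n]$, and put $E=\sum_{t\le n}|e_t-e_{t-1}|$. Using $A^*$ from Lemma 3 as a candidate for $u$ gives $Y_n(u)\le Y_n(z)-\sum_{t\in A^*}e_t$. Therefore
$$\Gamma_n(z)-\Gamma_n(u)\le h\sum_{t\le n}e_t-\kappa\sum_{t\in A^*}e_t.\tag{5}$$

We claim that for every $t\le n$,
$$0\le|A^*\cap[t,n]|-|\mathcal M\cap[t,n]|\le1.\tag{6}$$
Every stockout up to $n$ lies in $[j-L,j]$ for some $j\in A^*$. Distinct marks give distinct $j$, because marks are at least $H$ apart. This proves the first inequality.

Likewise, every stockout lies in $[j,j+L]$ for some mark $j$, and distinct elements of $A^*$ give distinct marks. Only the first element of $A^*\cap[t,n]$ can give a mark before $t$. This proves the second inequality.

Summation by parts and (6) yield
$$\Big|\sum_{t\in A^*}e_t-\sum_{t\in\mathcal M}e_t\Big|=\Big|\sum_{t\le n}(e_t-e_{t-1})\big(|A^*\cap[t,n]|-|\mathcal M\cap[t,n]|\big)\Big|\le E.\tag{7}$$
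Set $e_t=0$ for $t>n$. The definition of $g_t$ gives
$$\sum_{t\le n}g_te_t=h\sum_{t\le n}e_t-\kappa\sum_{j\in\mathcal M}e_j-h\sum_{j\in\mathcal M}\sum_{i=0}^L(e_{j+i}-e_j).$$
The intervals $[j,j+L]$ are disjoint. So the last term is at most $hL(E+|e_n|)\le2\kappa E$ in absolute value. Combining this with (5) and (7) proves the lemma. ∎

### B.2. From Targets to Positions

Let $\Delta=\sum_{t\le T}K_t|w_{t+1}-w_t|$.

**Lemma 6.** *Algorithm 1 satisfies $K_t\le2K$ for all $t$, and*
$$\kappa P(x)\le2\Delta+2\kappa U,\qquad\sum_{t\le T}|g_t||z_t-w_t|\le3\Delta+9KU.$$

*Proof.* If $t\ge2$ and $x_t>x_{t-1}$, then $x_t=w_t$ and $x_{t-1}\ge w_{t-1}$. So the total increase of $x$ is at most $U+\Delta/\kappa$. The path length is at most twice the total increase, which gives the bound on $P(x)$.

An *excursion* is a maximal interval $\mathcal E=[a,a']\subseteq[2,T]$ on which $x_t>w_t$. Nothing is ordered during it. For $t\in[a+L,a'-1]$ the pipeline is therefore empty, and $I_t-y_t=x_{t+1}>0$. These periods contain no stockout, and their total demand is below $U$. This has two consequences.

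- We have $|\mathcal E|\le\tau+H$. A doubling thus occurs only when $K_t<h(\tau+H)\le K$, so $K_t\le2K$ always.
- Any mark in $[a+L,a'+L]$ lies in $[a',a'+L]$, so there is at most one. With $g_t=0$ for $t>T$, we get $\sum_{t\in\mathcal E}|g_{t+L}|\le h|\mathcal E|+b$.

Since $h\le K_t$, induction gives $h\ell_t\le K_{t+1}$. Hence $h|\mathcal E|+b\le2K_{a'+1}$. Also $x_t\le x_{a-1}=w_{a-1}$ on $\mathcal E$. Therefore
$$\sum_{t\in\mathcal E}|g_{t+L}|(x_t-w_t)\le2K_{a'+1}\min\Big\{U,\sum_{t=a-1}^{a'-1}|w_{t+1}-w_t|\Big\}.$$
If no doubling occurs during $\mathcal E$, then $K_t$ is constant on $[a-1,a'+1]$. Such excursions contribute at most $2\Delta$ in total. The other excursions have distinct values of $K_{a'+1}$, which sum to at most $4K$. They contribute at most $8KU$.

For $t>L$ we have $|z_t-w_t|\le(x_{t-L}-w_{t-L})+|w_t-w_{t-L}|$. Each move of $w$ affects the last term in at most $L$ consecutive periods. So $\sum_{t>L}|g_t||w_t-w_{t-L}|\le\Delta$. The first $L$ periods contribute at most $\kappa U$. ∎

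**Lemma 7.** *Partition $[1,T]$ into $m$ intervals, and let $u_t\in[0,U]$ be constant on each. For $0<\theta\le1/(2U)$, Algorithm 1 satisfies*
$$\sum_tg_t(z_t-u_t)+13\kappa P(x)\le\theta\sum_t|g_t|(z_t-u_t)^2+\frac{cmK\ln T}\theta.\tag{8}$$
*Moreover,*
$$\sum_tg_t(z_t-u_t)+13\kappa P(x)\le c\,\mathcal B(m).\tag{9}$$

*Proof.* Apply Lemma 5 to the intersection of each interval with each epoch. The values of $\lambda$ in different epochs sum to at most $256K$. Hence
$$\sum_tg_t(w_t-u_t)+32\Delta\le\theta\sum_t|g_t|(w_t-u_t)^2+\frac{cmK\ln T}\theta.$$
We have $\theta(w_t-u_t)^2\le\theta(z_t-u_t)^2+|z_t-w_t|$. By Lemma 6, replacing $w$ by $z$ on both sides costs at most $6\Delta+18KU$. Also $13\kappa P(x)\le26\Delta+26\kappa U$. This proves (8).

For (9), consider one interval $J$. Suppose it has $n_+$ periods with $g_t=h$ and $n_-$ marks. Then $n_++Hn_-\le|J|+L$, so
$$\min\{hn_+,bn_-\}\le\rho(|J|+L).$$
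Replace $u$ on $J$ by $0$ if $hn_+\ge bn_-$, and by $U$ otherwise. This can only increase the left side of (9). Afterwards, the negative terms $g_t(z_t-u_t)$ with $t\in J$ have total absolute value at most $U\min\{hn_+,bn_-\}$.

Do this on every interval, and write $\mathcal L=\sum_tg_t(z_t-u_t)$. Then
$$\sum_t|g_t|(z_t-u_t)^2\le U\sum_t|g_t(z_t-u_t)|\le U\mathcal L+2U^2\rho(T+mL).$$
Substitute this in (8), and use $1-\theta U\in[1/2,1]$. Whatever the sign of $\mathcal L$,
$$\mathcal L+13\kappa P(x)\le4\theta U^2\rho(T+mL)+\frac{cmK\ln T}\theta.$$
Now use $\rho L\le b$ and take $\theta=\min\big\{1/(2U),\sqrt{mK\ln T/(U^2\rho T)}\big\}$. ∎

### B.3. Proof of Theorem 1

Let $u_t=x'_{t-L}$. By (2) and Lemma 1,
$$C_T-C_T'\le\sum_tg_t(z_t-u_t)+3\kappa P(x)+3\kappa P(x')+\kappa U.$$
Let $\xi$ be uniform on $[0,U]$, and put $u^\xi_t=U\,\mathbb I[u_t>\xi]$. The mean of $u_t^\xi$ is $u_t$. The mean number of intervals on which $u^\xi$ is constant is at most $1+P(x')/U$.

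Apply (9) to $u^\xi$ and average over $\xi$, using the concavity of $\mathcal B$. The first two terms above sum to at most $c\,\mathcal B(1+P(x')/U)$. The last two terms obey the same bound. ∎

### B.4. Proof of Theorem 2

**The instance.** Put $\beta=3\ln T/\bar\tau$ and $\zeta=\beta b/h$. The hypothesis gives
$$\beta\le h/(h+b),\qquad\zeta\le1-\beta,\qquad K/(6\ln T)\le h/\beta\le K.$$
Let demand be a Markov chain on $\{0,U\}$, started from state $U$ at time $0$. It moves from $0$ to $U$ with probability $\beta$, and from $U$ to $0$ with probability $\beta'\in[0,1-\beta]$. The $H$-step probability of moving from $U$ to $0$ is
$$\frac{\beta'}{\beta+\beta'}\big(1-(1-\beta-\beta')^H\big).$$
This ranges continuously from $0$ to $1-\beta$, so we can choose $\beta'$ to make it equal to $\zeta$. Since $\beta+\beta'\le1$, the $H$-step probability of moving from $0$ to $0$ is at least $\zeta$.

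Call $b\sum_td_t-C_T$ the *profit*. A demand of $U$ empties the shelf. A unit ordered in period $t$ therefore earns $b-h\omega$, where $\omega$ counts the consecutive zero demands starting in period $t+L$. Conditional on being positive, $\omega$ is geometric with mean $1/\beta$. Given the past, $\mathbb E\omega\ge\zeta/\beta=b/h$, with equality if the chain was in state $U$ at time $t-1$.

**The policy.** Every order has nonpositive conditional expected profit. At most $U$ units remain in the system after period $T$, and each has expected future holding cost at most $h/\beta$. So any admissible policy has expected profit at most $Uh/\beta$ by period $T$.

**The plan.** Under base-stock level $U$, time splits into i.i.d. cycles, each running from an order to its sale. A cycle has length $H+\omega$, with mean $\kappa/h$. It has profit $U(b-h\omega)$, with mean zero. The moments of the geometric law give
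$$\operatorname{Var}(b-h\omega)=hb\Big(\frac2\beta-1-\frac bh\Big)\ge\frac{hb}\beta,$$
$$\mathbb E(b-h\omega)^4\le2h^4\,\mathbb E\omega^4\le\frac{48}\zeta\Big(\frac{hb}\beta\Big)^2.$$

Form $m$ consecutive groups of $n=\lfloor hT/(4m\kappa)\rfloor$ cycles. If $c_1\le1/8$, then $n\ge hT/(8m\kappa)$ and $n\zeta\ge1$. Let $U\Pi$ be the profit of a group. Then $\mathbb E\Pi^4\le51(\mathbb E\Pi^2)^2$, and Hölder's inequality gives
$$\mathbb E\Pi^+=\tfrac12\mathbb E|\Pi|\ge\frac{(\mathbb E\Pi^2)^{3/2}}{2(\mathbb E\Pi^4)^{1/2}}\ge\frac1{15}\sqrt{nhb/\beta}.$$

A group with $\Pi>0$ lasts fewer than $n\kappa/h\le T/4$ periods. The groups before it are independent of it. By Markov's inequality, they last at most $T/2$ periods with probability at least $1/2$.

Let the plan use level $U$ during each group that has $\Pi>0$ and is preceded by at most $T/2$ periods. Let it use level $0$ otherwise. Its path length is at most $2mU$. Its expected profit is at least
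$$\tfrac12mU\,\mathbb E\Pi^+\ge cU\sqrt{\rho\,mT\,h/\beta}.$$

**Conclusion.** We have $\mathbb P(\tau>\bar\tau)\le T(1-\beta)^{\bar\tau}\le T^{-2}$. Regret never exceeds $(h+b)UT$, so this event contributes at most $Uh/\beta$. The expected regret on the event $\tau\le\bar\tau$ is thus at least
$$cU\sqrt{\rho\,mT\,h/\beta}-2Uh/\beta .$$
Since $h/\beta\le K\le c_1\rho T$, the second term is at most half the first when $c_1$ is small. Some demand sequence with $\tau\le\bar\tau$ attains this bound. Finally, use $h/\beta\ge K/(6\ln T)$. ∎

## C. Proofs Omitted in Section 4

### C.1. Proof of Lemma 2

For an interval $J$, define
$$\psi_J(x)=\sum_{t\in J}d_t+\min_A\sum_{t\in A}(x-W_t),$$
where $A$ ranges over packings whose windows $[t-L,t]$ all lie inside $J$. For $x\ge0$ this is nonnegative and subadditive over adjacent intervals. Under i.i.d. demand $G$, the limit $s_G(x)=\lim_n\mathbb E\psi_{[1,n]}(x)/n$ therefore exists. It is concave, has slopes in $[0,1/H]$, and vanishes at $0$.

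By Lemma 3, sales up to period $n$ under base-stock level $x$ differ from $\psi_{[1,n]}(x)$ by at most $d_1+\dots+d_L$. So (2) gives
$$f_G(x)=b\,\mathbb E_Gd+hx-\kappa s_G(x).\tag{10}$$
In particular, $f_G$ is convex with slopes in $[-b/H,h]$.

**Lemma 8.** *The function $\mathbb E\psi_J(x)-|J|s_G(x)$ is Lipschitz with constant $1+\sum_{t\in J}\|G_t-G\|$. The function $s_{G'}-s_G$ is Lipschitz with constant $\|G'-G\|$.*

*Proof.* Split an interval into two adjacent parts. Give infinite weight to the at most $L$ windows that cross the cut. This turns $\psi$ into the sum of its values on the two parts. By Lemma 4, the change is 1-Lipschitz in $x$.

Under i.i.d. demand $G$, it follows that $\mathbb E\psi_{[1,kn]}-k\,\mathbb E\psi_{[1,n]}$ is $(k-1)$-Lipschitz. Divide by $k$ and let $k\to\infty$. This shows that $\mathbb E\psi_{[1,n]}-ns_G$ is 1-Lipschitz.

Changing one demand alters at most $H$ consecutive weights, so it changes $\psi_J$ by a 1-Lipschitz function. Couple each $G_t$ with $G$ so that the two samples differ with probability $\|G_t-G\|$. This proves the first claim. For the second, take $G_t=G'$, divide by $|J|$, and let $|J|\to\infty$. ∎

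Now let $J=[a,n]$ be as in Lemma 2. For $t\in J$, put $\varphi_t(x)=Y_n(z_1,\dots,z_{t-1},x,\dots,x)$. In the packing formula, give infinite weight to the periods $t,\dots,t+L-1$. The result is $\psi_{[t,n]}(x)$ plus a term that does not depend on $x$. By Lemma 4, $\varphi_t-\psi_{[t,n]}$ is 1-Lipschitz.

The function $\psi_{[t,n]}$ is independent of the history $\mathcal F_{t-1}$ before period $t$. By Lemma 8,
$$x\mapsto\mathbb E[\varphi_t(x)\mid\mathcal F_{t-1}]-(n-t+1)s_G(x)\quad\text{is 3-Lipschitz.}\tag{11}$$

Let $z^u$ equal $z$ before period $a$ and equal $u$ on $J$. Put $\tilde z_{a-1}=u$, and $\tilde z_t=z_t$ for $t\in J$. Telescoping gives
$$Y_n(z)-Y_n(z^u)=\sum_{t\in J}\big[\varphi_t(\tilde z_t)-\varphi_t(\tilde z_{t-1})\big].$$
Both arguments of $\varphi_t$ are $\mathcal F_{t-1}$-measurable. Apply (11) to each term and sum by parts:
$$\Big|\mathbb E\big[Y_n(z)-Y_n(z^u)\big]-\mathbb E\sum_{t\in J}\big[s_G(z_t)-s_G(u)\big]\Big|\le3\,\mathbb E\,\mathcal V_J(u).\tag{12}$$
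Lemma 1 gives $\Gamma_n(z)-\Gamma_n(z^u)\le\sum_{t\in J}g_t(z_t-u)+3\kappa\mathcal V_J(u)$. Combining this with (10) and (12) proves Lemma 2. ∎

### C.2. Proofs of Theorems 3 and 4

Define
$$\mathcal Q=\mathbb E\sum_t\big[f_t(z_t)-f_t(x_t^*)\big]+\kappa\,\mathbb EP(x).$$
Each $f_t$ is $(\kappa/H)$-Lipschitz, and $\sum_t|x_t-z_t|\le LP(x)$. Hence $\mathcal R\le\mathcal Q$.

**Step 1: Partition.** Fix $\delta\in[0,1]$. Start a new *block* whenever $G_t$ is farther than $\delta$ from the first distribution of the current block. The number of blocks satisfies $m\le S+1$, and $m\le1+V/\delta$ if $\delta>0$.

Cut each block into *pieces* of length $\lfloor1/\delta\rfloor\ge1/(2\delta)$, allowing the last piece to be shorter. If $\delta=0$, each block is a single piece, which we treat as its last piece.

Let $\bar f_t$ be the cost function of the first distribution in the block containing $t$. Let $u_t$ minimize $\bar f_t$ on $[0,U]$, and put
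$$Z=\mathbb E\sum_t\big[\bar f_t(z_t)-\bar f_t(u_t)\big].$$
Lemma 2 applies on every piece $J=[a,n]$. On a full-length piece,
$$|z_a-u_a|\le2\delta\sum_{t\in J}|z_t-u_t|+\sum_{t=a+1}^n|z_t-z_{t-1}|.$$
On a last piece we use $|z_a-u_a|\le U$. Summing over pieces,
$$Z\le\mathbb E\Big[\sum_tg_t(z_t-u_t)+12\kappa P(x)+12\kappa\delta\sum_t|z_t-u_t|\Big]+6\kappa mU.\tag{13}$$
By Lemma 8, $f_t-\bar f_t$ is $\kappa\delta$-Lipschitz. Since $\bar f_t(u_t)\le\bar f_t(x_t^*)$,
$$f_t(z_t)-f_t(x_t^*)\le\bar f_t(z_t)-\bar f_t(u_t)+\kappa\delta|z_t-x_t^*|.\tag{14}$$

**Step 2: General distributions.** Combine (9), (13) and (14). Since $\mathcal B$ is concave in $K$,
$$\mathcal Q\le c\,\bar{\mathcal B}(m)+13\kappa\delta UT.$$
The choice $\delta=0$ gives the first bound of Theorem 3 for $\mathcal Q$. The choice $\delta=(V/T)^{1/3}$ gives the second. Indeed, then $m\le\min\{T,1+V^{2/3}T^{1/3}\}$, and $\bar{\mathcal B}(m)\le c\bar KU\sqrt{mT}\ln T$.

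**Step 3: Quadratic growth.** Now $\alpha\,\mathbb E\sum_t(z_t-u_t)^2\le Z$. Apply (8) with $\theta=\min\{1/(2U),\alpha/(4\kappa)\}$. Its quadratic term has expectation at most $Z/4$. Also
$$12\kappa\delta|z_t-u_t|\le\frac\alpha4(z_t-u_t)^2+\frac{144\kappa^2\delta^2}\alpha.$$
Thus (13) gives
$$Z/2+\kappa\,\mathbb EP(x)\le c\Lambda m+144\kappa^2\delta^2T/\alpha.$$
The last term of (14) is at most $\frac12[f_t(z_t)-f_t(x_t^*)]+\kappa^2\delta^2/(2\alpha)$. Therefore
$$\mathcal Q\le c\Lambda m+c\kappa^2\delta^2T/\alpha.$$
The choices $\delta=0$ and $\delta=(V/T)^{1/3}$ give the two bounds of Theorem 4 for $\mathcal Q$.

**Step 4: Incurred cost.** Apply (12) with $u=0$ on a piece $J=[a,n]$, taking $G$ to be the first distribution of its block. Recursion (1) gives $Y_n(z^0)\ge Y_{a-H}\ge Y_{a-1}-U$. Lemma 8 gives $\sum_{t\in J}|s_G(z_t)-s_{G_t}(z_t)|\le U$. Hence
$$\mathbb E[Y_n-Y_{a-1}]\ge\mathbb E\sum_{t\in J}s_{G_t}(z_t)-3\,\mathbb E\sum_{t=a+1}^n|z_t-z_{t-1}|-5U.$$
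Sum over the $m_0$ pieces of any partition from Step 1. By (2) and (10),
$$\mathcal R^{\rm cost}\le3\mathcal Q+6\kappa Um_0.$$
The choice $\delta=0$ gives $m_0\le S+1$. The choice $\delta=\sqrt{V/T}$ gives $m_0\le1+3\sqrt{VT}\le1+3V^{1/3}T^{2/3}$. Both theorems follow. ∎

**Expected dry spell.** Suppose $\mathbb E\min\{d_t,U\}\ge\nu$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\mathbb Ee^{-\min\{d_t,U\}/U}\le e^{-\nu/(2U)}$. Markov's inequality and a union bound give $\mathbb P(\tau\ge k)\le Te^{1-k\nu/(2U)}$. Summing $\min\{1,Te^{1-k\nu/(2U)}\}$ over $k$ yields $\mathbb E\tau\le c(U/\nu)\ln T$.

### C.3. Proof of Proposition 1

In this proof, constants depend only on the parameters in the proposition. Formula (10) defines $f_G$ on $[0,\infty)$. It can be written as $f_G(x)=hx+\kappa R(x)+\text{const}$, where
$$R(x)=\lim_n\frac1n\,\mathbb E\max_{\text{packings }A\subseteq[H,n]}\sum_{t\in A}(W_t-x).$$

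**Location of the minimizer.** At a constant level $x$, (1) gives $Y_t-Y_{t-H}\ge\min\{d_t,x\}$ for $t>L$. So $s_G(x)\ge(x-\phi_1x^2/2)/H$. The density of $W_t$ is at most $\phi_1$, so $R(H\bar d-x)\le\phi_1x^2/2$. Also $R$ vanishes on $[H\bar d,\infty)$. Therefore
$$f_G(x)-f_G(0)\le-\frac{bx}H+\frac{\kappa\phi_1x^2}{2H},\qquad f_G(H\bar d-x)-f_G(H\bar d)\le-hx+\frac{\kappa\phi_1x^2}2 .$$
The function $f_G$ is $\kappa$-Lipschitz and increases beyond $H\bar d$. Its minimizers on $[0,\infty)$ thus lie in $(0,H\bar d)$, at least a positive constant away from both ends. By convexity, the same holds for a minimizer $x^*$ on $[0,U]$.

**Curvature.** Put $\xi=x^*/H$ and $\epsilon=\min\{\xi,\bar d-\xi\}/(2H^2)$. Call $t\in[2L+1,n-L]$ *isolated* if all of the following hold:

- $d_{t-L},\dots,d_{t-1}$ are within $\epsilon$ of $\xi$;
- $d_t$ is within $H\epsilon$ of $\xi$;
- the $L$ demands on each side of $[t-L,t]$ are at most $\epsilon$.

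If $t$ is isolated and $0<|t'-t|\le L$, then $t'$ is not isolated, and
$$W_{t'}\le L(\xi+H\epsilon)+L\epsilon<x^*-\epsilon.$$
For $|x-x^*|\le\epsilon$, such periods $t'$ never appear in an optimal packing. On this range, the maximum defining $R$ therefore equals $\sum_{t\text{ isolated}}(W_t-x)^+$ plus a convex function of $x$.

The law of $W_t$, restricted to the event that $t$ is isolated, has density at least $\mu=\phi_0(\phi_0\epsilon)^{3L}$ on $[x^*-\epsilon,x^*+\epsilon]$. So $f_G$ is $\kappa\mu$-strongly convex there. Convexity extends this to quadratic growth on $[0,U]$, with $\alpha=\frac12\kappa\mu\min\{1,\epsilon/U\}$. ∎

### C.4. Proof of Theorem 5

Let demand equal $U$ with probability $p$, and $0$ otherwise. Under a base-stock level $x\le U$, the time from an order to its sale has mean $H+(1-p)/p$. The expected cost over this cycle, net of $b\sum_t d_t$, is $x(h(1-p)/p-b)$. By the renewal-reward theorem,
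$$f_G(x)=bpU+\frac{h-(h+b)p}{1+Lp}\,x .$$

Put $p_0=h/(h+b)$ and $\epsilon=p_0(1-p_0)/(4\sqrt n)$. Divide the horizon into blocks of $n$ periods. In each block choose $p=p_0\pm\epsilon$ with an independent fair sign. The condition on expected demand holds with $\nu=Up_0/2$.

The optimal level is $U$ for the positive sign and $0$ for the negative sign. A position on the wrong side of $U/2$ adds at least $(h+b)\epsilon U/(2H)$ to the regret.

The Kullback–Leibler divergence between the two demand laws is at most $1/n$. Fix the signs of the other blocks, and let $\mathbb P_\pm$ be the two laws of the history before a period of the current block. Then $\mathrm{KL}(\mathbb P_+,\mathbb P_-)\le1$. The Bretagnolle–Huber inequality states that
$$\mathbb P_+(A)+\mathbb P_-(A^c)\ge\tfrac12e^{-\mathrm{KL}(\mathbb P_+,\mathbb P_-)}$$
for every event $A$. So each position is on the wrong side with probability at least $1/(4e)$. The regret averaged over the signs is at least $c''T/\sqrt n$, where $c''>0$ depends only on $L,h,b,U$.

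Each instance has at most $T/n$ switches and total variation at most $Tn^{-3/2}$. Take $n=\lceil T/S\rceil$ for the first claim and $n=\lceil(T/V)^{2/3}\rceil$ for the second. ∎
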